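# Equivariant Poincaré duality for the Podleś sphere by two explicit homotopies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nest and Voigt proved that the standard Podleś sphere is equivariantly Poincaré dual to itself. We give a short direct proof for all $0<q\le1$. It consists of a rotation by the phase of a quantum determinant and the product of three $2\times2$ matrices. The same argument proves Voigt's stronger theorem that the Podleś sphere is isomorphic to $\mathbb C\oplus\mathbb C$ in the Kasparov category of the Drinfeld double.

## 1. The result

Fix $0<q\le1$. Let $G=SU_q(2)$, let $P=C(G/T)$ be the standard Podleś sphere, and let $\boxtimes$ be the braided tensor product. We write $KK$ for $KK^{\mathsf D(G)}$, where $\mathsf D(G)$ is the Drinfeld double. Kasparov products are written by juxtaposition, from left to right. Coefficient algebras are separable.

Let $e_k\in KK(\mathbb C,P)$ be the class of the line bundle of weight $k$, and let $\mathbf D\in KK(P\boxtimes P,\mathbb C)$ be the Dirac class. Both are constructed below.

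**Theorem.**

**(a)** For all $G$-Yetter–Drinfeld $C^*$-algebras $A$ and $B$ there is a natural isomorphism
$$KK_*(P\boxtimes A,B)\cong KK_*(A,P\boxtimes B).$$

**(b)** The classes $\eta=e_{-1}\boxtimes e_0-e_0\boxtimes e_1$ and $\mathbf D$ satisfy the unit–counit identities
$$(1_P\boxtimes\eta)(\mathbf D\boxtimes1_P)=1_P=(\eta\boxtimes1_P)(1_P\boxtimes\mathbf D).$$

**(c)** The class $(e_0,e_1)\in KK(\mathbb C\oplus\mathbb C,P)$ is invertible.

### Previous proofs

Part (a) is the main theorem of Nest and Voigt [NV, Theorem 6.5], who deduce it from (b). They treat $q=1$ with the equivariant universal coefficient theorem and McLeod's theorem. To reduce general $q$ to $q=1$ they use:

- Frobenius reciprocity for a relative Drinfeld double, which rests on Vaes's theory of induction;
- a variant of the dual Green–Julg theorem;
- continuous fields in $q$ and a comparison element in equivariant $E$-theory.

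The equivariance of the Dirac cycle is left there as a "lengthy but straightforward calculation".

Part (c) is due to Voigt [V1, §4], [V2, §4], who also treats negative $q$. His proof builds on [NV] and adds further computations. Voigt and Yuncken [VY] extended the duality argument of [NV] to $SU_q(3)/T$. I know of no earlier proof of (a) that is independent of that argument.

### What is new

The statements are known, and the proof is new. It works at one fixed $q$ and uses none of the tools just listed. Its inputs are the definitions, the connection criterion for Kasparov products, and textbook formulas for $SU_q(2)$. The formal rules for $\boxtimes$ on $KK$ are checked in the appendix, so none of the $KK$-theoretic results of [NV] or [V1] is assumed.

- Lemma 1 is an explicit homotopy of $*$-homomorphisms. It replaces both the classical case and the reduction to it.
- Formula (7) describes the action of the double by a single $2\times2$ matrix. The equivariance of the Dirac cycle and the three indices we need are read off from it.

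Lemma 1 is modelled on Beilinson's resolution of the diagonal of $\mathbb P^1$ [B], and we use it in the spirit of Atiyah's rotation trick [A]. The idea of computing an index by moving along the complementary series is Kasparov's [K], and Voigt used it for $SU_q(2)$ in [V1]. The representations involved go back to Pusz [Pu].

## 2. Conventions

### The quantum group

The Hopf $*$-algebra $\mathcal O\subset C(G)$ is generated by the entries of the unitary corepresentation
$$u=\begin{pmatrix}u_{++}&u_{+-}\\u_{-+}&u_{--}\end{pmatrix}=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}.$$
The relations are
$$\alpha\gamma=q\gamma\alpha,\quad \alpha\gamma^*=q\gamma^*\alpha,\quad \gamma\gamma^*=\gamma^*\gamma,\quad \alpha^*\alpha+\gamma^*\gamma=1=\alpha\alpha^*+q^2\gamma\gamma^*.$$
The indices $a,b,c,\sigma$ take the values $\pm1$. We write $S$ for the antipode, $\epsilon$ for the counit and $h$ for the Haar state. On $C(G)$, the counit is bounded and $h$ is faithful.

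### Actions of the double

We use the definitions of [NV, §3]; see also [V2, §3]. A $\mathsf D(G)$-action consists of a coaction of $C(G)$ and a compatible coaction $\lambda$ of $C^*(G)$. As usual, we encode $\lambda$ as a left action $\triangleright$ of $\mathcal O$. On $G$-finite vectors, compatibility is the Yetter–Drinfeld condition
$$(f\triangleright\xi)_{(-1)}\otimes(f\triangleright\xi)_{(0)}=f_{(1)}\xi_{(-1)}S(f_{(3)})\otimes f_{(2)}\triangleright\xi_{(0)}.\tag{1}$$
On a Hilbert space, $\triangleright$ is a unital $*$-representation. A $G$-invariant operator that commutes with it modulo compacts satisfies the equivariance axiom for Kasparov cycles.

The algebra $A\boxtimes B$ is the closed span of the elements $x\boxtimes y=\lambda(x)_{12}\beta(y)_{13}$, where $\beta$ is the coaction of $C(G)$ on $B$. Both factors embed equivariantly in its multiplier algebra. For $G$-finite $y$,
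$$(1\boxtimes y)(x\boxtimes1)=(y_{(-1)}\triangleright x)\boxtimes y_{(0)}.\tag{2}$$
The same formulas apply to Hilbert modules.

### Line bundles

The double acts on $C(G)$ by $\Delta$ and the adjoint action $f\triangleright x=f_{(1)}xS(f_{(2)})$. Grade $\mathcal O=\bigoplus_k\mathcal O_k$ by $\deg u_{ab}=b$. Both actions preserve each $\mathcal O_k$. Let $E_k$ and $H_k$ be the closures of $\mathcal O_k$ in $C(G)$ and in $L^2(G)$, so that $P=E_0$.

The relations give $1\in\mathcal O_k\mathcal O_k^*$. Hence $\mathcal O_k\mathcal O_l=\mathcal O_{k+l}$, and $E_k$ is a finitely generated projective Hilbert $P$-module with $\langle x,y\rangle=x^*y$. With the zero operator it defines classes
$$e_k\in KK(\mathbb C,P),\qquad \ell_k\in KK(P,P),$$
where for $\ell_k$ the algebra $P$ acts by left multiplication. Thus $\ell_0=1_P$ and $e_k=e_0\ell_k$.

### Two general rules

**(K1)** *Connection criterion* [BS, §5]. Let $(\mathcal E_1,F_1)$ and $(\mathcal E_2,F_2)$ be composable equivariant cycles. An equivariant cycle $(\mathcal E_1\otimes\mathcal E_2,F)$ represents their product if, modulo compacts:

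- each operator $T_\xi:\zeta\mapsto\xi\otimes\zeta$ intertwines $F_2$ with $F$, and $F_2^*$ with $F^*$, in the graded sense;
- $x[F_1\otimes1,F]x^*\ge0$ for all $x$ in the algebra acting on the left.

Such an $F$ always exists. The second condition is vacuous if $F_1=0$.

**(K2)** The maps $\kappa\mapsto\kappa\boxtimes1_A$ and $\kappa\mapsto1_A\boxtimes\kappa$ are additive functors on $KK$. If $\kappa$ or $\kappa'$ is represented by a cycle with zero operator, then
$$(\kappa\boxtimes1)(1\boxtimes\kappa')=(1\boxtimes\kappa')(\kappa\boxtimes1).$$
This class is denoted $\kappa\boxtimes\kappa'$. It is represented on the braided tensor product of the two modules.

Rule (K2) has nothing to do with $SU_q(2)$ in particular. It is verified in the appendix.

## 3. The first homotopy

Classically, $\det(v,v')$ is a section of $\mathcal O(1,1)$ on $\mathbb P^1\times\mathbb P^1$ that vanishes exactly on the diagonal. Its phase identifies $\mathcal O(-1,0)$ with $\mathcal O(0,1)$ wherever the two projections to $\mathbb P^1$ differ. For general $q$ the determinant is not central, but its phase is.

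**Lemma 1.** In $KK(P,P\boxtimes P)$,
$$e_{-1}\boxtimes1_P+1_P\boxtimes e_1=\ell_{-1}\boxtimes e_0+e_0\boxtimes\ell_1.\tag{3}$$

*Proof.* **Coordinates.** Let $W$ be the multiplicative unitary. On $C(G)$ we have $\Delta(x)=W^*(1\otimes x)W$ and $\lambda(x)=W_{21}(1\otimes x)W_{21}^*$. Hence, for $x,y\in\mathcal O$,
$$W_{21}^*\,\lambda(x)_{12}\Delta(y)_{13}\,W_{21}=y_{(2)}\otimes xy_{(1)}\otimes y_{(3)}.$$
Up to a flip, this is the image of $(x\otimes1)\Delta(y)$ under the embedding $\mathrm{id}\otimes\Delta$. We may therefore identify
$$C(G)\boxtimes C(G)=Q:=C(G)\otimes C(G),\qquad x\boxtimes y=(x\otimes1)\Delta(y).$$
The coaction of $C(G)$ becomes $\Delta\otimes\mathrm{id}$, and the action of $\mathcal O$ becomes inner:
$$f\triangleright z=\Delta(f_{(1)})\,z\,\Delta(Sf_{(2)}).\tag{4}$$
Both formulas are immediate on the generators $x\otimes1$ and $\Delta(y)$.

Put $E_{k,l}=E_k\boxtimes E_l\subset Q$, so that $E_{0,0}=P\boxtimes P$. By (2),
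$$E_{k,l}E_{k',l'}\subset E_{k+k',l+l'},\qquad E_{k,l}^*=E_{-k,-l}.$$

**The phase of the determinant.** We have $\Delta(\gamma)=\gamma\otimes\alpha+\alpha^*\otimes\gamma$ and $\Delta(\alpha)=\alpha\otimes\alpha-q\gamma^*\otimes\gamma$. Therefore
$$\omega:=\alpha\boxtimes\gamma-q\,\gamma\boxtimes\alpha=1\otimes\gamma.$$
So $\omega$ is a normal, $G$-invariant element of $E_{1,1}$.

The $C^*$-algebra $Q$ is generated by $C(G)\otimes1$, $1\otimes\gamma$ and $1\otimes\alpha$. Each of these generators $z$ satisfies
$$z\omega=\nu\,\omega z,\qquad z\omega^*=\nu\,\omega^*z,\qquad\text{and hence}\qquad z|\omega|=\nu\,|\omega|z,$$
for some $\nu\in\{1,q\}$. Thus $J=\overline{|\omega|Q}$ is the closed ideal generated by $\omega$.

As $\varepsilon\downarrow0$, the $G$-invariant contractions $\omega(\varepsilon+|\omega|)^{-1}\in E_{1,1}$ converge strictly to a unitary multiplier $w$ of $J$ with $w|\omega|=\omega$. For each generator $z$ we get $zw|\omega|=\nu\omega z=wz|\omega|$. Hence $w$ commutes with $Q$.

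Multiplication by $w^{\pm1}$ therefore has three properties on $J$. It is $G$-equivariant, it commutes with the inner action (4), and it maps $J\cap E_{0,0}$ into $E_{\pm1,\pm1}$.

**The rotation.** Modulo $J$ we have $\Delta(u_{ab})\equiv u_{ab}\otimes u_{bb}$, and $1\otimes u_{--}$ is inverse to $1\otimes u_{++}$. Consequently
$$\delta(x):=\Delta(x)-x\otimes1\in J\cap E_{0,0}\qquad(x\in P).$$
For $0\le\theta\le\pi/2$ define
$$p_\theta=\begin{pmatrix}\cos^2\theta&w^*\cos\theta\sin\theta\\ w\cos\theta\sin\theta&\sin^2\theta\end{pmatrix},\qquad \phi_\theta(x)=(x\otimes1)1_2+\delta(x)p_\theta\in M_2(Q).$$
Here $p_\theta$ is a projection commuting with $Q$, and
$$\delta(xy)=(x\otimes1)\delta(y)+\delta(x)(y\otimes1)+\delta(x)\delta(y).$$
So $\phi_\theta$ is a norm-continuous path of unital $*$-homomorphisms. By the three properties of $w$, it acts equivariantly on the finitely generated projective $P\boxtimes P$-module $E_{-1,0}\oplus E_{0,1}$. Its endpoints are
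$$\phi_0(x)=\operatorname{diag}(1\boxtimes x,\ x\boxtimes1),\qquad \phi_{\pi/2}(x)=\operatorname{diag}(x\boxtimes1,\ 1\boxtimes x).$$
With the zero operator, they represent the two sides of (3). ∎

## 4. The Dirac classes and the second homotopy

### The representations

For $t>0$, let $\tau_t$ be the algebra character of $\mathcal O$ with $\tau_t(u)=\operatorname{diag}(qt,(qt)^{-1})$. Define a representation of the algebra $\mathcal O$ on each $\mathcal O_k$ by
$$\pi_t(f)\xi=\tau_t(f_{(2)})\,f_{(1)}\,\xi\,S(f_{(3)}),\qquad\text{so that}\qquad \pi_t(u_{ab})\xi=\sum_c(qt)^c\,u_{ac}\,\xi\,u_{bc}^*.$$
Applying $\Delta$ to the first formula gives (1). We also have
$$\pi_t(f)(x\xi)=(f_{(1)}\triangleright x)\,\pi_t(f_{(2)})\xi.\tag{5}$$
Note that $\pi_{1/q}$ is the adjoint action.

Let $v_\pm$ be the standard basis of $\mathbb C^2$. On $\mathbb C^2\otimes L^2(G)$ define
$$L(v_c\otimes\xi)=\sum_av_a\otimes u_{ac}\xi,\qquad M(v_c\otimes\xi)=\sum_aq^{-a}\,v_a\otimes\xi u_{ac}.$$
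The modular property $h(u_{ac}x)=q^{-a-c}h(xu_{ac})$ gives $M^*(v_b\otimes\xi)=\sum_cq^c\,v_c\otimes\xi u_{bc}^*$. The defining relations now show that $L$ and $M$ are unitary. Moreover,
$$\pi_t(u)=L\,\operatorname{diag}(t,t^{-1})\,M^*.$$
A unital algebra representation of $\mathcal O$ that sends $u$ to a unitary is a $*$-representation. So $\pi_1$ makes $H_k$ a $\mathsf D(G)$-Hilbert space.

### A $2\times2$ matrix

We recall the Peter–Weyl basis and the spin-$\frac12$ Clebsch–Gordan formula. See [KS, Chapters 3–4], or [DLSSV, §§2–3], whose $q$ is our $q^{-1}$. Put $[n]=(q^n-q^{-n})/(q-q^{-1})$, with $[n]=n$ if $q=1$.

The matrix coefficients $u^n_{ij}\in\mathcal O_j$, for $n\ge0$ and $i,j\in\{-n,-n+2,\dots,n\}$, form an orthogonal basis of $L^2(G)$. Their squared norms $q^i/[n+1]$ do not depend on $j$. For integers $r,s\ge0$ with $r+s=m+1$ and $r-s=k$, consider the orthogonal matrix
$$C_m(k)=\frac1{\sqrt{[m+1]}}\begin{pmatrix}\sqrt{q^s[r]}&\sqrt{q^{-r}[s]}\\ \sqrt{q^{-r}[s]}&-\sqrt{q^s[r]}\end{pmatrix}.$$
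The Clebsch–Gordan formula is
$$u_{ac}\,u^m_{i,k-c}=\sum_\sigma C_m(i+a)_{\sigma a}\,C_m(k)_{\sigma c}\,u^{m+\sigma}_{i+a,k}.$$
The product in the opposite order is given by the same formula with $C_m$ replaced by $C'_m$, the matrix obtained by substituting $q^{-1}$ for $q$. Terms with indices out of range are zero.

Let $\xi^n_{ij}$ be the normalisation of $u^n_{ij}$. The two product formulas become
$$\begin{aligned}L(v_c\otimes\xi^m_{i,k-c})&=\sum_\sigma C_m(k)_{\sigma c}\,X^{m,i}_\sigma(k),\\ M(v_c\otimes\xi^m_{i,k-c})&=\sum_\sigma C'_m(k)_{\sigma c}\,Y^{m,i}_\sigma(k).\end{aligned}\tag{6}$$
Here $X^{m,i}_\sigma(k)$ and $Y^{m,i}_\sigma(k)$ are linear combinations of the two vectors $v_a\otimes\xi^{m+\sigma}_{i+a,k}$, *with coefficients independent of $k$*. We will not need these coefficients.

In the boundary case $m=|k|-1$, only $c=\operatorname{sgn}k$ and $\sigma=+$ occur in (6), with coefficient $1$. Since $L$ and $M$ are unitary, the nonzero vectors $X(k)$ form an orthonormal basis of $\mathbb C^2\otimes H_k$, and so do the nonzero vectors $Y(k)$.

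Use the $Y$-basis in the domain and the $X$-basis in the range. Then $\pi_t(u)$ is block diagonal, with one block for each pair $(m,i)$. For $m>|k|$ the block is $C_m(k)\operatorname{diag}(t,t^{-1})C'_m(k)$. With $p=q^{(m+1)/2}$, this product equals
$$\frac1{[m+1]}\begin{pmatrix}t[r]+t^{-1}[s]&(tp-t^{-1}p^{-1})\sqrt{[r][s]}\\ (tp^{-1}-t^{-1}p)\sqrt{[r][s]}&t[s]+t^{-1}[r]\end{pmatrix}.\tag{7}$$

For $p\le z\le p^{-1}$, let $R_m(z)$ be the rotation matrix with cosine $(z+z^{-1})/(p+p^{-1})$ and nonnegative sine. Note that $R_m(z)=R_m(z^{-1})$. At $t=1$ the matrix (7) is orthogonal, and
$$\frac{[r]+[s]}{[m+1]}=\frac{q^{k/2}+q^{-k/2}}{p+p^{-1}}.$$
Hence
$$\text{on }\mathbb C^2\otimes H_k,\text{ the blocks of }\pi_1(u)\text{ are }R_m(q^{k/2}),\tag{8}$$
except that the boundary blocks are the scalar $1$.

### The Dirac classes

Define $F\xi^n_{ij}=\xi^n_{i,j-2}$. Then $F:H_k\to H_{k-2}$ is $G$-equivariant and unitary modulo finite rank operators. The operator $1\otimes F$ sends each basis vector $X(k)$ or $Y(k)$ to the corresponding $X(k-2)$ or $Y(k-2)$.

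**Lemma 2.** The graded space $H_{k+1}\oplus H_{k-1}$, with $P$ acting by left multiplication and with the operator $\left(\begin{smallmatrix}0&F^*\\F&0\end{smallmatrix}\right)$, defines a class $d_k\in KK(P,\mathbb C)$. Moreover $\ell_kd_l=d_{k+l}$.

For $k=0$ this operator is the phase of the Dirac operator of [DS], as used in [NV].

*Proof.* Fix $k$ and let $m\to\infty$. Then $q^s[r]/[m+1]$ tends to $0$ if $q<1$, and to $1/2$ if $q=1$. Hence $C_m(k)-C_m(k-2)\to0$.

There are finitely many blocks for each $m$, so (6) shows that $[F,u_{ac}]$ is compact on every $H_j$. By the Leibniz rule and continuity, $[F,x]$ is compact on every $H_j$ for every $x$ in any $E_k$. Taking adjoints gives the same for $[F^*,x]$.

Likewise $R_m(q^{k/2})-R_m(q^{(k-2)/2})\to0$, because both cosines tend to $0$ if $q<1$ and equal $1$ if $q=1$. By (8), $[F,\pi_1(f)]$ is compact on every $H_j$. Left multiplication is equivariant by (5), so we have an equivariant cycle.

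Multiplication is a unitary $E_k\otimes_PH_j\to H_{k+j}$, equivariant by (5). Under it, $T_x$ is left multiplication by $x$. The compactness of $[F,x]$ and $[F^*,x]$ is therefore the connection condition, and (K1) gives $\ell_kd_l=d_{k+l}$. ∎

**Lemma 3.** In $KK(\mathbb C,\mathbb C)$ we have $e_0d_{-1}=1$, $e_0d_0=0$ and $e_0d_1=-1$.

*Proof.* The class $e_0d_k$ is obtained from $d_k$ by forgetting the action of $P$. By (8), the unitary $F:H_1\to H_{-1}$ intertwines $\pi_1$ exactly. So the cycle for $e_0d_0$ is degenerate.

The other two cycles live on $H_0\oplus H_{-2}$ and $H_2\oplus H_0$. We deform the representation on $H_0$. For $k=0$ the integer $m$ is odd, so $p\le q$, and (7) reads
$$\frac1{p+p^{-1}}\begin{pmatrix}t+t^{-1}&tp-t^{-1}p^{-1}\\ tp^{-1}-t^{-1}p&t+t^{-1}\end{pmatrix}.\tag{9}$$
This matrix has determinant $1$.

Suppose $q<1$ and $1\le t<1/q$. The upper right entry of (9) is negative and the lower left entry is positive. Conjugation by a positive diagonal matrix therefore turns (9) into $R_m(t)$.

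All these conjugations can be carried out at once. Let $N$ multiply $\xi^n_{i0}$ by a scalar $\nu_n>0$, for $n=0,2,4,\dots$. Conjugation by $1\otimes N$ conjugates the $m$-th blocks by $\operatorname{diag}(\nu_{m+1},\nu_{m-1})$. So we can choose the $\nu_n$ recursively such that, for the representation $\rho_t=N\pi_tN^{-1}$ on $\mathcal O_0$,
$$\text{the blocks of }\rho_t(u)\text{ are }R_m(t).\tag{10}$$
Since $\rho_t(u)$ is unitary, $\rho_t$ extends to a $*$-representation on $H_0$. It satisfies (1) because $N$ is a comodule automorphism of $\mathcal O_0$.

Each $R_m(t)$ is continuous on the closed interval $[1,1/q]$, and $R_m(t)-R_m(1)\to0$ uniformly there as $m\to\infty$. Thus (10) defines a norm-continuous path of compact perturbations of $\rho_1(u)=\pi_1(u)$ on the closed interval. By continuity, $\rho_{1/q}$ is also a $*$-representation satisfying (1). Replacing $\pi_1$ by $\rho_t$ on $H_0$, with $F$ fixed, is therefore a homotopy of each of our two cycles. If $q=1$, no deformation is needed, and we put $\rho_{1/q}=\pi_1$.

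Now take $t=1/q$. The blocks $R_m(q^{-1})$ with $m\ge3$ are exactly those of $H_{\pm2}$ in (8), and $R_1(q^{-1})$ is the identity matrix. The vectors $X^{1,i}_-(0)$ span $\mathbb C^2\otimes\mathbb C1$, and so do the vectors $Y^{1,i}_-(0)$. Hence $\rho_{1/q}$ preserves the decomposition $H_0=\mathbb C1\oplus1^\perp$, and the unitaries
$$F:H_2\to1^\perp,\qquad F:1^\perp\to H_{-2}$$
are exactly equivariant.

For $m=1$ and $t=1/q$, the second column of (9) is $(0,1)^T$. So on $\mathbb C1$ the representation $\rho_{1/q}$ agrees with the adjoint action $\pi_{1/q}$, which is trivial there.

Each cycle is now the sum of a degenerate cycle and the trivial representation $\mathbb C1$. The latter is even for $e_0d_{-1}$ and odd for $e_0d_1$. ∎

## 5. Proof of the theorem

By Lemmas 2 and 3,
$$e_kd_l=e_0d_{k+l}=-(k+l)\qquad\text{whenever }|k+l|\le1.\tag{11}$$
By (K2), $d_l\boxtimes e_k=d_le_k=e_k\boxtimes d_l$ in $KK(P,P)$.

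Multiply (3) on the right by $d_0\boxtimes1_P$. The four terms become $1_P$, $d_0e_1$, $d_{-1}e_0$ and $0$. If we multiply by $1_P\boxtimes d_0$ instead, they become $d_0e_{-1}$, $-1_P$, $0$ and $d_1e_0$. Thus
$$d_{-1}e_0-d_0e_1=1_P=d_0e_{-1}-d_1e_0.\tag{12}$$

**Part (c).** By (11) and the first equality in (12), the class $(d_{-1},-d_0)\in KK(P,\mathbb C\oplus\mathbb C)$ is a two-sided inverse of $(e_0,e_1)$.

**Part (a).** Applying the functor $-\boxtimes A$ to (c) gives an isomorphism $A\oplus A\cong P\boxtimes A$ in $KK$. It is natural for all $KK$-morphisms $\kappa:A\to A'$, because (K2) gives
$$(e_k\boxtimes1_A)(1_P\boxtimes\kappa)=\kappa\,(e_k\boxtimes1_{A'}).$$
Therefore, naturally in $A$ and $B$,
$$KK_*(P\boxtimes A,B)\cong KK_*(A,B)\oplus KK_*(A,B)\cong KK_*(A,P\boxtimes B).$$

**Part (b).** The map $\mathrm{id}\otimes\epsilon$ on $Q$ restricts to an equivariant $*$-homomorphism $\mu:P\boxtimes P\to P$ with $\mu(x\boxtimes y)=xy$. The Dirac class of [NV] is $\mathbf D=[\mu]d_0$.

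The map $z\otimes x\mapsto\mu(z)x$ identifies $E_{k,l}\otimes_\mu P$ with $E_{k+l}$. Hence $(1_P\boxtimes e_k)[\mu]=\ell_k=(e_k\boxtimes1_P)[\mu]$, and so
$$(1_P\boxtimes e_k)\mathbf D=d_k=(e_k\boxtimes1_P)\mathbf D.$$
It follows that
$$(1_P\boxtimes\eta)(\mathbf D\boxtimes1_P)=d_{-1}e_0-d_0e_1,\qquad(\eta\boxtimes1_P)(1_P\boxtimes\mathbf D)=d_0e_{-1}-d_1e_0.$$
Both equal $1_P$ by (12). ∎

## Appendix. Verification of (K2)

This is the usual argument for ordinary tensor products, with (2) in place of commutativity of the factors. Reordering factors by (2) gives the canonical identifications
$$\mathbb K(\mathcal E\boxtimes\mathcal F)=\mathbb K(\mathcal E)\boxtimes\mathbb K(\mathcal F),$$
$$(\mathcal E_1\boxtimes\mathcal F_1)\otimes(\mathcal E_2\boxtimes\mathcal F_2)=(\mathcal E_1\otimes\mathcal E_2)\boxtimes(\mathcal F_1\otimes\mathcal F_2).$$
We represent classes by cycles $(\mathcal E,\phi,F)$ with $\phi$ nondegenerate and $F$ self-adjoint and $G$-invariant. This is achieved by taking the product with the identity class and then averaging with $h$. Call $T$ *locally compact* if all $T\phi(x)$ and $\phi(x)T$ are compact.

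Suppose the cycle is placed in the right factor. By (2) and $G$-invariance, $1\boxtimes F$ commutes exactly with the left factor.

Suppose it is placed in the left factor. For a $G$-finite element $y$ of the right factor, which may be an algebra or a module, (2) gives
$$[1\boxtimes y,\,F\boxtimes1]=\bigl(y_{(-1)}\triangleright F-\epsilon(y_{(-1)})F\bigr)\boxtimes y_{(0)}.\tag{13}$$
The operators $f\triangleright F-\epsilon(f)F$ are locally compact, by the equivariance axiom. We treat this second case. The first is the same, with zero in place of (13).

*Cycles.* By (13), $F\boxtimes1$ commutes with each $\phi(x)\boxtimes y$ modulo compacts. The map $T\mapsto T\boxtimes1$ is an equivariant $*$-homomorphism that preserves local compactness, so the other cycle axioms are inherited. The construction respects direct sums and homotopies.

*Products.* Let $F$ be a product of $F_1$ and $F_2$ as in (K1). We have $T_{\xi\boxtimes y}=(T_\xi\boxtimes1)(1\boxtimes y)$, and $T_\xi$ composed with a locally compact operator on $\mathcal E_2$ is compact. So (13) shows that $F\boxtimes1$ satisfies the connection condition for $F_2\boxtimes1$. The positivity condition says that the negative part of $[F_1\otimes1,F]$ is locally compact, and this is preserved by $T\mapsto T\boxtimes1$. Hence $-\boxtimes A$ is a functor.

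*Interchange.* Let $\kappa=[\mathcal E,\phi,F]$ and $\kappa'=[\mathcal F,\psi,0]$. By (13), $(\mathcal E\boxtimes\mathcal F,\phi\boxtimes\psi,F\boxtimes1)$ is a cycle. It represents $(\kappa\boxtimes1)(1\boxtimes\kappa')$, since the second factor has zero operator. For the product $(1\boxtimes\kappa')(\kappa\boxtimes1)$, the first factor has zero operator, and $T_{x\boxtimes\zeta}=(\phi(x)\boxtimes1)(1\boxtimes\zeta)$ for $\zeta\in\mathcal F$. By (13) these operators commute with $F\boxtimes1$ modulo compacts. By (K1), the same cycle represents this product too. ∎
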